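\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\calV}{\mathcal{V}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{Short Proofs of Tight Bounds for Adversarially Robust Streams\\ and Sliding Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Woodruff and Zhou (FOCS 2021) proved that frequency moments, heavy hitters and entropy can be approximated against an adaptive adversary with the same $1/\eps^2$ space dependence as on a fixed stream. Their proof builds a difference estimator for each range of moments and combines many copies of it along a tree. We prove all of these bounds without difference estimators. The main step shows that $\tO(1/\eps^2)$ copies of any bounded estimator can serve $1/\eps$ adaptive changes of the output. The algorithm is a stripped-down form of a recent mechanism of Gribelyuk et al., and we analyze it with one exponential inequality and a union bound. The proof also covers every real $p>2$, and on turnstile streams it replaces the twist number by the flip number. Finally, we give a short proof of the sliding window theorem of Woodruff and Zhou.
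\end{abstract}

\section{Introduction}
A streaming algorithm reads a long sequence of updates to a vector $x\in\mathbb{Z}^n$ and must approximate a statistic of $x$ in little memory. The standard examples are the moments $F_p(x)=\sum_i|x_i|^p$, the number $F_0(x)$ of nonzero coordinates, the heavy hitters and the entropy. On a stream fixed in advance, the memory needed for accuracy $\eps$ scales as $1/\eps^2$. We consider two more demanding models.

\paragraph{Adversarially robust streaming model.}
Here the algorithm answers after every update, and an adversary of unlimited power sees each answer before choosing the next update. Ben-Eliezer et al.~\cite{BJWY20} introduced \emph{sketch switching}: change the output only when necessary, and discard the sketch responsible for the change. The output changes about $1/\eps$ times while a moment doubles, so the cost is $1/\eps^3$. Hassidim et al.~\cite{HKM20} lowered it to $1/\eps^{2.5}$ using differential privacy.

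Woodruff and Zhou~\cite{WZ21} reached $1/\eps^2$ with \emph{difference estimators}, which approximate $F(u+v)-F(u)$ in less space when $v$ is small. They give separate constructions for $p=0$, $0<p<2$, $p=2$ and integer $p>2$, each of which must be correct at all times, and they arrange copies of different sizes in a tree. The same approach underlies \cite{ACSS21} and the account in~\cite{WZ26}.

A different line of work treats streams with deletions by letting one sketch correct another~\cite{GLW26a,GLW26b}. Most recently, Gribelyuk et al.~\cite{GLL26} used a hierarchy of such corrections to answer $k$ adaptive statistical queries from $\tO(\sqrt{k}/\eps+1/\eps^2)$ samples, and to track $F_2$ in $\eps^{-2}\polylog n$ bits. Their analysis uses differential privacy, the existence of accurate reweightings of a sample, and regularized learning. This leaves the question:
\begin{center}
\emph{Is there an elementary reason why robustness costs no additional factor of $1/\eps$?}
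\end{center}

\paragraph{Sliding window model.}
Here the stream is fixed in advance, but only the last $W$ updates count. The smooth histograms of Braverman and Ostrovsky~\cite{BO07} give a $1/\eps^{2+p}$ dependence for $p>1$. Woodruff and Zhou improved it to $1/\eps^2$ with a second family of difference estimators, and Feng et al.~\cite{FSW25} later sharpened the logarithmic factors for $1<p\le2$.

\subsection{Our Contributions}
We prove the two main theorems of \cite{WZ21}, which are Theorems 1.6 and 1.8 of its arXiv version. As there, $\tO(f)$ means $O(f\polylog f)$, so powers of $\log n$ are displayed unless the bound is polynomial in $n$.

\begin{theorem}[Adversarially robust streams]\label{thm:robust}
There are adversarially robust algorithms that, with probability at least $2/3$, output at all times of an insertion-only stream:
\begin{enumerate}
\item a $(1\pm\eps)$-approximation to $F_0$, in $\tO(\eps^{-2}+\eps^{-1}\log n)$ bits (Theorem~\ref{thm:F0});
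\item a $(1\pm\eps)$-approximation to $F_p$ for $p\in(0,2]$, in $\tO(\eps^{-2}\log n)$ bits (Theorems~\ref{thm:midp} and~\ref{thm:smallp});
\item an additive $\eps$-approximation to the entropy, in $\tO(\eps^{-2}\log^2 n)$ bits (Theorem~\ref{thm:smallp});
\item a $(1\pm\eps)$-approximation to $F_p$ for real $p>2$, in $\tO(\eps^{-2}n^{1-2/p})$ bits (Theorem~\ref{thm:largep});
\item the $L_2$-heavy hitters, in $\tO(\eps^{-2}\log n)$ bits (Theorem~\ref{thm:hh}).
\end{enumerate}
On turnstile streams with flip number at most $\lambda$, there is such an algorithm for
\begin{enumerate}\setcounter{enumi}{5}
\item a $(1\pm\eps)$-approximation to $F_p$ for $p\in[0,2]$, in $\tO(\lambda\eps^{-1}\log^2 n)$ bits (Theorem~\ref{thm:turnstile}).
\end{enumerate}
\end{theorem}

Three items are stronger than in \cite{WZ21}. There, item~3 has $\log^3n$ and item~4 requires an integer $p$. Item~6 is derived there in terms of the $(\eps/32,m)$-twist number, which is at least the flip number defined below.

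\begin{theorem}[Sliding windows]\label{thm:window}
There are sliding window algorithms that, with high probability, output at all times:
\begin{enumerate}
\item a $(1\pm\eps)$-approximation to $F_p$ for $p\in(0,2]$, in $\tO(\eps^{-2}\log^3n)$ bits (Theorems~\ref{thm:swsmall} and~\ref{thm:swmid});
\item a $(1\pm\eps)$-approximation to $F_p$ for integer $p>2$, in $\tO(\eps^{-2}n^{1-2/p})$ bits (Theorem~\ref{thm:swlarge});
\item an additive $\eps$-approximation to the entropy, in $\tO(\eps^{-2}\log^5n)$ bits (Theorem~\ref{thm:swsmall}).
\end{enumerate}
\end{theorem}

\subsection{Overview of Our Techniques}
\paragraph{A sketch that can be reused.}
We keep sketch switching, but make each sketch survive $1/\eps$ changes of the output. The sketch, called a \emph{cascade}, has $O(\log\frac1\eps)$ layers, each a weighted average of independent estimators. When neighboring layers disagree, both take a perceptron step toward the other, and the upper step is half as long. A layer affects the rest of the run only through these corrections, so we can take a union bound over its possible lists of corrections. It follows that the bound on the number of corrections halves from each layer to the next. The top layer is never involved in one, so it sees a fixed stream and is accurate. The other layers stay close to it.

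\paragraph{Bounded estimators.}
A cascade only needs a bounded random variable with the right mean on each \emph{fixed} vector. For $0<p\le2$, the cosine of a stable projection is such a variable. For $p>2$, we sample large coordinates of a randomly scaled vector. This proves items 4 and 6 directly.

\paragraph{Optimized space.}
For the other items we save factors of $\log n$ by starting sketches late and querying them rarely. Heavy hitters then follow by adding up summaries of dyadic blocks. Entropy and $F_p$ for $p<1$ reduce to $F_0$, in both models.

\paragraph{Relation to earlier work.}
The hierarchy in which neighboring layers correct each other, with the smaller correction going upward, is due to Gribelyuk et al.~\cite{GLL26}. Our contribution is to notice that $1/\eps$ answers per hierarchy suffice for Theorem~\ref{thm:robust}, and that in this range the hierarchy needs no noise, privacy, reference weights or regularizer. The union bound that replaces them is in the spirit of the computation paths of~\cite{BJWY20}. The inequality in Lemma~\ref{lem:tail} is familiar from online learning~\cite{CMS07}. For sliding windows we keep the idea of \cite{WZ21} that small blocks deserve small sketches, and simplify both the estimators and the data structure. Other borrowed ideas are credited where they appear.

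\subsection{Preliminaries}
The stream has length at most $m=\poly(n)$. An update adds $1$ to a coordinate, or $\pm1$ in a turnstile stream, and $x^{(t)}$ is the vector after $t$ updates. The exponent $p$ is a constant. We write $F=F_p$, $F(s,t)=F(x^{(t)}-x^{(s)})$, $F(t)=F(0,t)$ and $P=\max(p,1)$.

The function $F^{1/P}$ obeys the triangle inequality. Hence one update changes $F^{1/P}$ by at most $1$, and $\max(F,1)$ by a factor of at most $2^P$. For $p\ge1$ and nonnegative vectors, $F(u+v)\ge F(u)+F(v)$.

The \emph{flip number} of a stream is the largest $k$ for which there are times $t_1<\dots<t_k$ with $|F(t_{j-1})-F(t_j)|>\frac\eps4F(t_j)$ for all $j>1$. It is $O(\eps^{-1}\log n)$ on insertion-only streams. The entropy is $H(x)=\sum_i\frac{x_i}{\|x\|_1}\ln\frac{\|x\|_1}{x_i}$. A solution to the heavy hitters problem lists every $i$ with $x_i\ge\eps\|x\|_2$ and no $i$ with $x_i<\frac\eps2\|x\|_2$, and estimates each listed $x_i$ to within $\frac\eps{10}\|x\|_2$.

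Space is the memory carried between updates, including stored random bits. We do not optimize update time. We assume $1/m\le\eps\le1/2$, since for smaller $\eps$ the stream can be stored. A quantity is \emph{negligible} if it is at most $n^{-C}$ for a constant $C$ that we may take as large as we like. An event holds \emph{with high probability} if its failure probability is negligible. Each real random variable below is truncated, rounded and generated from $O(\log n)$ random bits, which changes the expectations we compute negligibly.

We may take the adversary to be deterministic. When analyzing one subroutine, we fix the coins of all the others and regard them as part of the adversary. In particular we have the principle behind sketch switching~\cite{BJWY20}.

\begin{observation}\label{obs:once}
If a subroutine has its own coins and affects nothing until it first reports, then its guarantee for fixed streams holds up to and including that report.
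\end{observation}
Indeed, up to that time the input agrees with the fixed stream that would arise if the subroutine never reported. We cite the following results, none of which concerns adaptive streams or windows.

\begin{theorem}[Sketches for fixed streams]\label{thm:cited}
Let $1<p\le2$. Each of the following exists with failure probability $\delta$.
\begin{enumerate}
\item[(a)] \cite{BDN17,BCI17} An algorithm that approximates $F_p$ within a factor of $2$ at all times of an insertion-only stream, in $O(\log n\,(\log\log n+\log\frac1\delta))$ bits.
\item[(b)] \cite{BCI17} An algorithm that returns, at the end of an insertion-only stream, an $O(\eps^{-2})$-sparse vector $\hat x$ with $\|\hat x-x\|_\infty\le\eps\|x\|_2$, in $O(\eps^{-2}\log\frac1{\eps\delta}\log n)$ bits.
\item[(c)] \cite{AMS99,KNW10a} A linear sketch that approximates $F_p$ within a factor of $2$, in $O(\log n\log\frac1\delta)$ bits.
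\end{enumerate}
\end{theorem}

\begin{theorem}[Pseudorandom generators]\label{thm:prg}
A sequence of $d$ independent uniform $r$-bit blocks $b_1,\dots,b_d$ can be replaced by the output of an explicit generator with either of the following guarantees.
\begin{enumerate}
\item[(a)] \cite{GKM18} The seed has $O(k\log^2k)$ bits, where $k=r+\log(d/\xi)$. For all complex functions $\phi_j$ with $|\phi_j|\le1$, the value of $\E\prod_j\phi_j(b_j)$ changes by at most $\xi$.
\item[(b)] \cite{Nis92} The seed has $O((r+S+\log(d/\xi))\log d)$ bits. For every test that reads the blocks once, in order, keeping $S$ bits between blocks, the acceptance probability changes by at most $\xi$.
\end{enumerate}
\end{theorem}

A \textsc{CountSketch} row~\cite{CCF02} with $B$ buckets uses a pairwise independent hash $h:[n]\to[B]$ and four-wise independent signs $\sigma_i$. It estimates $x_i$ by $\hat x_i=\sigma_i\sum_{j:h(j)=h(i)}\sigma_jx_j$. Expanding the square gives, for every vector $c$,
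\begin{equation}\label{eq:cs}
\E\hat x=x,\qquad \Var\langle c,\hat x\rangle=\frac1B\sum_{i<j}(c_ix_j+c_jx_i)^2\le\frac2B\|c\|_2^2\|x\|_2^2 .
\end{equation}

\section{Framework for Adversarially Robust Streaming Algorithms}\label{sec:framework}
In this section, we construct cascades and use them for sketch switching. Let $K\ge2$ be an integer, let $\alpha=1/K$, and let $\calV$ be the set of multiples of $\alpha$ in $[-1,1]$.

\begin{definition}[Announcement game]
A random seed $\omega$ assigns to every query $q$ a value $Z_\omega(q)\in\calV$, with mean $\mu(q)$. In each round, the adversary submits a query $q$ and a set $A\subseteq\calV$, and the algorithm computes an answer $y\in\calV$. If $y\in A$, then $y$ is \emph{announced}. Otherwise the adversary learns only that $y\notin A$. The game ends after $N$ rounds or $K$ announcements, whichever comes first.
\end{definition}

\subsection{Algorithm}
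Given a failure probability $\delta$, set
\[
L=\lfloor\log_2K\rfloor+2,\qquad \eta=\frac{\alpha}{10L},\qquad M=(N+K)(2K+5),\qquad d=\Big\lceil\eta^{-2}\ln\frac{8ML}{\delta}\Big\rceil .
\]
There are layers $1,\dots,L$. Each has its own independent seeds $\omega_1,\dots,\omega_d$ and weights $w_1,\dots,w_d$, initially $1$. The \emph{prediction} of layer $\ell$ for the current query $q$ is $y_\ell=\frac1d\sum_iw_iZ_{\omega_i}(q)$, computed from its current weights. To \emph{push} a layer by $c$ is to subtract $2\eta c\,Z_{\omega_i}(q)$ from each of its weights $w_i$.

\begin{algorithm}[h]
\caption{Cascade}\label{alg:cascade}
\begin{algorithmic}[1]
\For{each query $q$}
\While{$|y_\ell-y_{\ell+1}|>10\eta$ for some $\ell<L$}
\State Take the least such $\ell$ and let $\sigma=\sign(y_\ell-y_{\ell+1})$.
\State Push layer $\ell$ by $\sigma$ and layer $\ell+1$ by $-\sigma/2$. \Comment{A \emph{correction at $\ell$}}
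\State Abort if this was the $K$-th correction of the game.
\EndWhile
\State Answer with the point of $\calV$ nearest to $y_1$.
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}
We start with the only probabilistic estimate that we need.

\begin{lemma}[Tail bound for a fixed function]\label{lem:tail}
Let $G$ be a fixed function of a seed with $|G|\le K$. For every $h>0$,
\[
\Pr\Big[\frac1d\sum_{i=1}^d\big(G(\omega_i)-\eta G(\omega_i)^2\big)>\E G+\eta h\Big]\le e^{-d\eta^2h}.
\]
\end{lemma}
\begin{proof}
We have $e^{u-u^2}\le1+u$ for $u\ge-1/2$. Since $|\eta G|\le1/2$, this gives $\E e^{\eta G-\eta^2G^2}\le1+\eta\E G\le e^{\eta\E G}$. Multiply over the $d$ seeds and apply Markov's inequality.
\end{proof}

At the end of the game, let $k_0$ be the number of announcements and $k_\ell$ the number of corrections at $\ell$, so that $k_L=0$. The \emph{regret} $R_\ell$ of layer $\ell$ is the sum of $c\,(y_\ell-\mu(q))$ over its pushes. Here $c$ is the amount of the push, $q$ is the query, and $y_\ell$ is the prediction just before the push.

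\begin{lemma}[Regret of a layer]\label{lem:regret}
With probability at least $1-\delta/4$, every layer has $R_\ell\le2\eta(k_{\ell-1}+k_\ell)$.
\end{lemma}
\begin{proof}
Let $h=k_{\ell-1}+k_\ell$. If $h=0$ then $R_\ell=0$, so assume $h\ge1$. Say that the layer is pushed by $c_1,\dots,c_k$ on queries $q_1,\dots,q_k$, where $k\le\min(h,K)$. Put $G_r(\omega)=\sum_{j\le r}c_jZ_\omega(q_j)$ and $G=G_k$. Before push $r$ we have $w_i=1-2\eta G_{r-1}(\omega_i)$. Also $2G_{r-1}\cdot c_rZ(q_r)\ge G_r^2-G_{r-1}^2-1$. Summing over $r$ gives
\begin{equation}\label{eq:regret}
R_\ell\le\frac1d\sum_{i=1}^d\big(G(\omega_i)-\eta G(\omega_i)^2\big)-\E G+\eta h,
\end{equation}
where $\E G=\sum_rc_r\mu(q_r)$ is the mean of $G$ on a fresh seed.

The function $G$ depends on the seeds of the layer, but it has few possible values. Call each correction and each answer a \emph{step}, so that there are at most $N+K$ steps. The \emph{record} of layer $\ell$ lists the step number, location and sign of each correction that pushes it. For $\ell=1$, it also lists the step number and value of each announcement. The record has $h$ entries, with at most $M$ possibilities for each.

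Fix the seeds of all other layers. Given the record, we can replay the game without the seeds of layer $\ell$. A recorded step is carried out as recorded. Any other step is the least correction that is due between two other layers or, if none is due, the end of the round. In the latter case the adversary's view is computed from layer $1$ if $\ell>1$, and there is no announcement if $\ell=1$. Thus the record determines $G$.

By Lemma~\ref{lem:tail} and a union bound over records, the right side of \eqref{eq:regret} exceeds $2\eta h$ with probability at most $\sum_{h\ge1}M^he^{-d\eta^2h}\le\delta/(4L)$. Now sum over the layers.
\end{proof}

\begin{theorem}[Correctness of a cascade]\label{thm:cascade}
With probability at least $1-\delta/2$, Algorithm~\ref{alg:cascade} does not abort and answers every query $q$ to within $2\alpha$ of $\mu(q)$. It uses $O(\alpha^{-2}\log^3\frac1\alpha\log\frac N{\alpha\delta})$ seeds, and $O(\log\frac1\alpha)$ bits for each weight.
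\end{theorem}
\begin{proof}
Let $\Psi=\sum_{\ell\ge1}2^\ell k_\ell$. A correction at $\ell$ contributes
\[
2^\ell\sigma\,(y_\ell-\mu(q))-2^{\ell+1}\frac\sigma2\,(y_{\ell+1}-\mu(q))=2^\ell\,|y_\ell-y_{\ell+1}|>10\eta\cdot2^\ell
\]
to the sum $\sum_j2^jR_j$. On the event of Lemma~\ref{lem:regret}, therefore,
\[
10\eta\Psi\le\sum_{\ell=1}^L2^\ell R_\ell\le2\eta\sum_{\ell=1}^L2^\ell(k_{\ell-1}+k_\ell)=4\eta k_0+6\eta\Psi .
\]
Hence $\Psi\le k_0\le K$. There are at most $K/2$ corrections, so the algorithm does not abort. Moreover $k_{L-1}=0$, because $2^{L-1}>K$.

Thus layer $L$ keeps its initial weights and has an empty record. The queries are those obtained by replaying that record, a list that does not depend on the seeds of layer $L$. Apply Lemma~\ref{lem:tail} with $G=\pm Z(q)$ and $h=1$ to each query on the list. Except with probability $2Ne^{-d\eta^2}\le\delta/4$, all of them satisfy $|y_L-\mu(q)|\le2\eta$. When an answer is given, neighboring predictions differ by at most $10\eta$, so $|y_1-\mu(q)|\le10\eta L=\alpha$. Rounding adds at most $\alpha$.

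There are $Ld$ seeds. A weight is determined by $G_r(\omega_i)$, which is a multiple of $\alpha/2$ in $[-K,K]$.
\end{proof}

\subsection{Sketch Switching}
\begin{definition}[Bounded estimator]
A \emph{bounded estimator} for $F$ with slope $1/\Lambda$ consists of a sketch, determined by a seed $\omega$, and a function $g$ with $|g'|\ge1/\Lambda$ on $[0,1]$, where $\Lambda\ge1$. For each power of two $1\le T\le\poly(n)$, the sketch of $x$ yields a value $Z_\omega(x,T)\in[-1,1]$. For every fixed $x$ with $F(x)\le T$, we require $\E Z_\omega(x,T)=g(F(x)/T)\pm O(\alpha)$.
\end{definition}

Rounding $Z$ to $\calV$ preserves this property. From now on $\alpha=c\eps/\Lambda$ for a sufficiently small $c=\Theta(1)$ that depends on $p$.

\begin{theorem}[Framework for adversarially robust algorithms]\label{thm:switch}
On streams with flip number at most $\lambda$, a robust $(1\pm\eps)$-approximation to $F$ can be maintained with high probability using $O((1+\alpha\lambda)\,\alpha^{-2}\log^3\frac1\alpha\log n)$ copies of a bounded estimator, with $O(\log\frac1\alpha)$ further bits per copy.
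\end{theorem}
\begin{proof}
Take $\lfloor\alpha\lambda\rfloor+1$ independent cascades with $N=m$ and negligible $\delta$, and feed every update to all of their sketches. One cascade is in service at a time, and it is replaced after its $K$-th announcement.

The output $Y$ starts at $0$. After update $t$, let $T$ be the least power of two that is at least $2^{P+1}\max(Y,1)$, and submit the query $(x^{(t)},T)$. Given the answer $y$, choose $X\in[0,T]$ with $g(X/T)$ nearest to $y$, and replace $X$ by $0$ if $X<1/2$. If $|Y-X|>\frac\eps2X$, announce $y$ and set $Y=X$. Each cascade takes part in an announcement game, so with high probability all answers are accurate.

Suppose inductively that $Y=(1\pm\eps)F(t-1)$ before the query. Then $F(t)\le T=O(\max(F(t),1))$, so before the replacement $|X-F(t)|=O(\Lambda\alpha T)\le\frac\eps{20}\max(F(t),1)$. Since $F(t)$ is $0$ or at least $1$, we get $X=(1\pm\frac\eps{20})F(t)$. Whether or not $y$ is announced, we now have
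\begin{equation}\label{eq:slack}
Y=(1\pm0.6\eps)F(t).
\end{equation}

If $s<t$ are the times of consecutive announcements, then $|F(s)-F(t)|>\frac\eps4F(t)$. Otherwise the two values of $X$ would differ by at most $0.4\eps F(t)$, which is too little for an announcement. So there are at most $\lambda$ announcements, and the cascades do not run out.
\end{proof}

\section{Robust \texorpdfstring{$F_p$}{Fp} Estimation for Streams with Bounded Flip Number}
In this section, we treat turnstile streams with $p\in[0,2]$. We use the cosine estimator of \cite{KNW10a}, which is built on the stable projections of~\cite{Ind06}. For $p=0$ we count modulo a random prime, as in~\cite{KNW10b}.

\begin{lemma}[Bounded estimator for $0\le p\le2$]\label{lem:cos}
For $p\in[0,2]$, there is a bounded estimator for $F_p$ on turnstile streams with $g(u)=e^{-u}$ that uses $O(\log n\,((\log\log n)^2+\log\frac1\alpha))$ bits, including its seed.
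\end{lemma}
\begin{proof}
For $p>0$, let $a_1,\dots,a_n$ be independent $p$-stable variables, so that $\E e^{\mathrm{i}a_j\theta}=e^{-|\theta|^p}$. Store $\langle a,x\rangle$ and let $Z(x,T)=\cos(\langle a,x\rangle/T^{1/p})$. For every real $T\ge1$,
\begin{equation}\label{eq:cos}
\E Z(x,T)=\operatorname{Re}\,\E\prod_je^{\mathrm{i}a_jx_j/T^{1/p}}=e^{-F(x)/T}.
\end{equation}

For $p=0$, let $r$ be uniform among the first $\lceil\alpha^{-1}\log_2m\rceil$ primes. Let the $a_j$ be independent and uniform modulo $r$, and let the $u_j$ be independent exponentials of mean $1$. For each of the $O(\log n)$ values of $T$, store $C_T=\sum_{j:u_j\le1/T}a_jx_j\bmod r$, and let $Z(x,T)=\cos(2\pi C_T/r)$. Given $r$, the mean again factors over $j$. The factor is $\Pr[u_j>1/T]=e^{-1/T}$ if $r\nmid x_j$, and $1$ otherwise. A nonzero $x_j$ is divisible by $r$ with probability at most $\alpha$, so $\E Z(x,T)=e^{-F(x)/T}\pm\alpha F(x)/T$.

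In both cases we used only the mean of a product of functions of single coordinates, each of modulus $1$. Theorem~\ref{thm:prg}(a) preserves it up to a negligible error with a seed of $O(\log n\,(\log\log n)^2)$ bits.
\end{proof}

\begin{theorem}\label{thm:turnstile}
For $p\in[0,2]$, robust $F_p$ estimation on turnstile streams with flip number at most $\lambda$ takes $\tO(\lambda\eps^{-1}\log^2n)$ bits.
\end{theorem}
\begin{proof}
If $\lambda\ge1/\eps$, combine Lemma~\ref{lem:cos} with Theorem~\ref{thm:switch}. If $\lambda<1/\eps$, then $F^{1/P}$ never reaches $2\lambda+2$. Otherwise the first times at which it reaches $2,4,\dots,2\lambda+2$ would show that the flip number exceeds $\lambda$. So $x$ always has $O(\lambda^2)=O(\lambda/\eps)$ nonzero coordinates, and we store it exactly.
\end{proof}

\section{Robust \texorpdfstring{$F_p$}{Fp} Estimation for \texorpdfstring{$p>2$}{p>2}}
In this section, we combine precision sampling~\cite{AKO11} with a Taylor estimator~\cite{Gan15}. Noise shifts the threshold at which a coordinate is sampled, and we weight the sample to cancel this shift.

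\begin{lemma}[Bounded estimator for $p>2$]\label{lem:large}
For real $p>2$, there is a bounded estimator for $F_p$ on insertion-only streams with $g(u)=u/\Lambda$ and $\Lambda=O(\log n)$ that uses $\tO(n^{1-2/p})$ bits, including its seed.
\end{lemma}
\begin{proof}
The sketch will be linear, so we can divide $x$ by $T^{1/p}$ at query time and assume $F(x)\le1$. We first use fully independent randomness. Let $z_i=x_iu_i^{-1/p}$, with $u_i$ uniform in $(0,1)$. Then $\Pr[z_i>\theta]=x_i^p/\theta^p$ for $\theta\ge1$.

Keep $R+1$ independent tables for $z$, where $R=O(\log n)$. Each has an odd number $O(\log n)$ of \textsc{CountSketch} rows with $B=O(n^{1-2/p}+\log n)$ buckets. Write the median estimate of $z_i$ in table $r$ as $z_i+\nu_{i,r}$, for $r=0,\dots,R$. The noise has three properties.
\begin{enumerate}
\item[(i)] It does not depend on $u_i$.
\item[(ii)] Given $u$, the variables $\nu_{i,0},\dots,\nu_{i,R}$ are independent. They are symmetric, as we see by flipping the signs of coordinate $i$.
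\item[(iii)] With high probability, $|\nu_{i,r}|\le1$ for all $i$ and $r$.
\end{enumerate}
For (iii), the sum $\sum_j\min(z_j^2,1)$ has mean at most $\frac p{p-2}\|x\|_2^2=O(n^{1-2/p})$. By a Chernoff bound it is at most $B/10$ with high probability. In that case a row errs on $z_i$ by more than $1$ with probability at most $1/10$: use a union bound for collisions with entries above $1$, and Chebyshev's inequality for the other entries. Taking medians gives (iii).

Select $i$ if $z_i+\nu_{i,0}>4$, and give it the weight
\[
\psi_i=4^p\sum_{k=0}^R\binom pk\prod_{r=1}^k\frac{\nu_{i,r}-\nu_{i,0}}4 .
\]
This is computable, since each numerator is a difference of two estimates. Let $Z$ be the total selected weight divided by $\Lambda$, clipped to $[-1,1]$.

For the analysis, clip every $\nu_{i,r}$ to $[-1,1]$. This preserves (i) and (ii), and by (iii) it changes $\E Z$ negligibly. Given $u$ and table $0$, property (ii) and the binomial series show that $\psi_i$ has mean $(4-\nu_{i,0})^p\pm O(4^{-R})$. Given $\nu_{i,0}$, property (i) shows that $i$ is selected with probability $x_i^p/(4-\nu_{i,0})^p$. So the total selected weight has mean $F(x)$, up to a negligible error.

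Each $|\psi_i|$ is $O(1)$, so the total is always $O(n)$. A selected $i$ has $z_i>3$, and by a Chernoff bound there are $O(\log n)$ such coordinates with high probability. For a suitable $\Lambda=O(\log n)$, the final clipping is therefore negligible too, and $\E Z=F(x)/\Lambda\pm O(\alpha)$.

It remains to shorten the seed. The counters take $S=\tO(n^{1-2/p})$ bits. Fix $x$, a setting of the counters and a value in $\calV$. A test can decide whether the counters have that setting and $Z$ rounds to that value by reading the random bits of coordinates $1,\dots,n$ in order. It accumulates the counters, and it accumulates the selected weights using the given setting. This takes $\tO(S)$ bits of memory. Apply Theorem~\ref{thm:prg}(b) with $\xi=2^{-S}/\poly(n)$ and sum over all settings and values. A seed of $\tO(S)$ bits then changes $\E Z$ negligibly.
\end{proof}

Theorem~\ref{thm:switch} with $\lambda=O(\eps^{-1}\log n)$ now gives the following.

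\begin{theorem}\label{thm:largep}
For real $p>2$, robust $F_p$ estimation on insertion-only streams takes $\tO(\eps^{-2}n^{1-2/p})$ bits.
\end{theorem}

\section{Optimized Algorithms for Insertion-Only Streams}
In this section, the stream is insertion-only and $p\le2$, so $\alpha=\Theta(\eps)$. Theorem~\ref{thm:switch} pays one factor of $\log n$ for the number of cascades and one for the number of queries. We remove the first by starting cascades late, as in~\cite{BJWY20}. We remove the second by querying only when an alarm rings.

An \emph{alarm} is armed at a time $s$ with a scale $T\ge F(s)$, and rings at most once. It is \emph{correct} if $F(t)-F(s)=O(\alpha T)$ at every time $t\ge s$ before it rings, and $F(t)-F(s)\ge\alpha^2T/2$ at the time it rings. Let $N$ be a large constant multiple of $\alpha^{-2}\log n$.

\begin{lemma}[Optimized framework]\label{lem:opt}
Suppose that the first $N$ alarms are all correct with probability at least $0.95$. Then $F$ can be robustly $(1\pm\eps)$-approximated with probability at least $0.9$, keeping $\eps^{-2}\polylog N$ copies of a bounded estimator of constant slope at a time. This holds even if the adversary sees the rings.
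\end{lemma}
\begin{proof}
We make two changes to the algorithm of Theorem~\ref{thm:switch}.

First, submit a query only at time $1$ and when an alarm rings. After each query, arm a new alarm with the scale $T$ given by the current output. If the last query was at time $s$, then $F(s)\le T=O(F(s))$. So $F$ grows by a factor of $1+O(\alpha)$ before the next ring, and the slack in \eqref{eq:slack} keeps the output accurate. Each ring certifies growth by a factor of $1+\alpha^2/2$, so there are at most $N$ queries.

Second, $F$ grows by a factor of at least $1+\eps/4$ between announcements, so it at least doubles during the service of a cascade. Hence $O(\log n)$ cascades are ever used, and $\delta=\Theta(1/\log n)$ suffices. Let $D=\lceil P\log_2\frac1\alpha\rceil$. The first $D$ cascades read the whole stream, and cascade $j+D$ starts reading at the time $s_0$ when cascade $j$ enters service. During its own service $F(s_0)\le\alpha^PF(t)$, so $F(s_0,t)=(1\pm P\alpha)F(t)$ by the triangle inequality. This adds only $O(\alpha T)$ to the error of $X$.

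At most $D+1$ cascades are stored at once, and Theorem~\ref{thm:cascade} bounds their size.
\end{proof}

\subsection{\texorpdfstring{$F_p$}{Fp} Estimation for \texorpdfstring{$1\le p\le2$}{1<=p<=2} and Heavy Hitters}
\begin{theorem}\label{thm:midp}
For $p\in[1,2]$, robust $F_p$ estimation takes $\tO(\eps^{-2}\log n)$ bits.
\end{theorem}
\begin{proof}
For $p=1$ a counter suffices. For $p>1$, an alarm armed at time $s$ runs a fresh copy of Theorem~\ref{thm:cited}(a), with failure probability $1/(20N)$, on the updates after $s$. It rings when its estimate of $F(s,t)$ reaches $\alpha^2T$. Observation~\ref{obs:once} applies to it.

Before the ring, $\|x^{(t)}-x^{(s)}\|_p\le(2\alpha^2T)^{1/p}\le2\alpha T^{1/p}$, so $F(t)-F(s)=O(\alpha T)$. At the ring, $F(t)-F(s)\ge F(s,t)\ge\alpha^2T/2$. Only one alarm is stored at a time. Now apply Lemmas~\ref{lem:cos} and~\ref{lem:opt}.
\end{proof}

For heavy hitters we merge summaries in the manner of a binary counter. The robustness of such schemes was observed in~\cite{BHM21}.

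\begin{theorem}\label{thm:hh}
The $L_2$-heavy hitters can be robustly maintained in $\tO(\eps^{-2}\log n)$ bits.
\end{theorem}
\begin{proof}
Run the algorithm of Theorem~\ref{thm:midp} for $p=2$, with accuracy a small constant multiple of $\eps$. Its queries cut the stream into at most $N$ completed pieces. At each time $t$, the unfinished piece has $\ell_2$ norm at most $\frac\eps{20}\|x^{(t)}\|_2$.

For each $0\le\ell\le\log_2N$, group the pieces into consecutive blocks of $2^\ell$. Run a fresh copy of Theorem~\ref{thm:cited}(b) on the current block, with accuracy $\eps/(20(1+\log_2N))$ and failure probability $1/(100N)$. Keep the output for the last completed block. Observation~\ref{obs:once} applies to each copy, and $O(\log N)$ copies and outputs are stored at once.

When $j$ pieces are complete, they are partitioned by the last completed blocks at the levels where $j$ has a binary digit $1$. The sum $\hat x$ of the outputs for these blocks therefore satisfies $\|\hat x-x^{(t)}\|_\infty\le\frac\eps{10}\|x^{(t)}\|_2$. Report the coordinates with $\hat x_i\ge\frac34\eps\sqrt Y$.
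\end{proof}

\subsection{\texorpdfstring{$F_0$}{F0} Estimation}
\begin{theorem}\label{thm:F0}
Robust $F_0$ estimation takes $\tO(\eps^{-2}+\eps^{-1}\log n)$ bits.
\end{theorem}
\begin{proof}
\emph{Estimator.} As in \cite{FM85}, we keep the order of magnitude of a minimum hash value. Let the $u_j$ be independent exponentials of mean $1$, and let $Z(x,T)=\prod_{j:x_j>0}\mathbf 1[u_j>1/T]$. Its mean is $e^{-F(x)/T}$, and Theorem~\ref{thm:prg}(a) reduces the seed to $\tO(\log n)$ bits. Besides the seed we store only $\lceil\log_2\min_{j:x_j>0}u_j\rceil$, which takes $O(\log\log n)$ bits.

\emph{Alarms.} An alarm has $r=O(\alpha^{-1}\log N)$ copies of this estimator of its own. It rings when the bit $Z(\cdot,T)$ has dropped from $1$ to $0$ since time $s$ in more than $2\alpha r$ copies. Up to a negligible error, a copy drops in $(s,t]$ with probability $\Delta_t=e^{-F(s)/T}-e^{-F(t)/T}$. The number of drops never decreases. So we use Observation~\ref{obs:once} and apply Chernoff bounds at just two times, the last with $\Delta_t\le\alpha$ and the first with $\Delta_t\ge4\alpha$. Except with probability $1/(40N)$, we have $\Delta_t<4\alpha$ before the ring and $\Delta_t>\alpha$ at the ring. As $F(s)\le T$, the growth $F(t)-F(s)$ is $O(\alpha T)$ before the ring and exceeds $\alpha T$ at it.

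Now let each alarm start reading the stream only $O(\alpha^{-1}\log\frac1\alpha)$ rings before it is armed. If it misses a prefix with $F\le\alpha T/2$, the growth it sees is off by at most $\alpha T/2$. It is then still correct, and its ring certifies growth by a factor of $1+\alpha/2$. By induction on the rings, every missed prefix is this small. Thus $\tO(1/\eps)$ alarms are stored at once.

\emph{Seeds.} For a layer we used only Lemma~\ref{lem:tail} with $h\le2K$, and for an alarm only the two Chernoff bounds. Each of these events can be tested by reading the seeds in order with $\polylog N$ bits of memory. Each probability bound is at least $\exp(-\eps^{-1}\polylog N)$. By Theorem~\ref{thm:prg}(b), all seeds of one layer or alarm can be generated from $\tO(\log n+1/\eps)$ bits, while at most doubling these bounds.

The seeds now take $\tO(\eps^{-1}(\log n+1/\eps))$ bits in total, and the registers and weights take $\eps^{-2}\polylog N$ bits. Lemma~\ref{lem:opt} completes the proof.
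\end{proof}

\subsection{\texorpdfstring{$F_p$}{Fp} Estimation for \texorpdfstring{$0<p<1$}{0<p<1} and Entropy Estimation}
We use Cohen's method~\cite{Coh17} of turning a concave statistic into a distinct count. The case $p=1$ of the same construction yields the entropy.

\begin{lemma}[Reduction to distinct elements]\label{lem:reduce}
Each update can be replaced, using fresh coins and no memory, by a set of items from a universe of size $\poly(n)$, so that with high probability the following holds for all intervals of an adaptive stream. A $(1\pm\beta)$-approximation to the number of distinct items produced in the interval gives a $(1\pm O(\beta))$-approximation to its $F_p$, for a given $p\in(0,1)$. Alternatively, together with the length of the interval, it gives the entropy of the interval up to $O(\beta\log n)$. Here $\beta\ge1/\poly(n)$.
\end{lemma}
\begin{proof}
For the entropy put $p=1$. Let $Q$ be a large constant multiple of $\beta^{-2}\log n$, and let $U$ be a large polynomial in $n$. An occurrence of $i$ produces each pair $(i,r)$, $r\in[U]$, independently with probability $1-\exp(-(Q/r)^{1/p})$.

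The number of distinct pairs produced by $k\ge1$ consecutive occurrences of $i$ is a sum of independent indicators. Comparing a monotone sum with its integral, its mean is
\[
\sum_{r=1}^U\Big(1-e^{-k(Q/r)^{1/p}}\Big)=Qk^p\,I\Big(\frac U{Qk^p}\Big)\pm1,\qquad\text{where } I(z)=\int_0^z\big(1-e^{-u^{-1/p}}\big)\,du .
\]
The mean is $\Omega(Q)$. Imagine the coins for the $j$-th occurrence of $i$ drawn in advance, for all $i$ and $j$. With high probability, all of the at most $nm^2$ counts above are within a factor of $1\pm\beta$ of their means. This event does not depend on the stream.

Let an interval have frequency vector $x$ and length $t$. For $p<1$ we have $I(z)=I(\infty)-O(z^{1-1/p})$ with $I(\infty)$ finite, so the distinct count is $(1\pm O(\beta))\,Q\,I(\infty)F_p(x)$. For $p=1$ we have $I(z)=\ln z+\kappa+O(1/z)$ for an absolute constant $\kappa$, so the count is
\[
(1\pm O(\beta))\,Qt\,\Big(H(x)+\ln\frac U{Qt}+\kappa\Big).
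\]
The last factor is $O(\log n)$, and we can solve for $H(x)$.
\end{proof}

Apply Theorem~\ref{thm:F0} to the new stream, with $\beta=\Theta(\eps)$ or $\beta=\Theta(\eps/\log n)$. This gives the remaining part of Theorem~\ref{thm:robust}.

\begin{theorem}\label{thm:smallp}
Robust $F_p$ estimation for $p\in(0,1)$ takes $\tO(\eps^{-2}+\eps^{-1}\log n)$ bits. Robust additive $\eps$-approximation of the entropy takes $\tO(\eps^{-2}\log^2n)$ bits.
\end{theorem}

\section{Sliding Window Algorithms}
In this section, we prove Theorem~\ref{thm:window}. Let $f$ be the frequency vector of a nonempty window $(s,t]$. It suffices to succeed on one window with probability $2/3$, since the median of $O(\log n)$ repetitions is then correct on all windows with high probability.

\subsection{Moment Estimation for \texorpdfstring{$p\in(0,1]$}{p in (0,1]} and Entropy Estimation}
\begin{theorem}\label{thm:swsmall}
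In a sliding window, $F_p$ estimation for $p\in[0,1]$ takes $O(\eps^{-2}\log^3n)$ bits, and entropy estimation takes $O(\eps^{-2}\log^5n)$ bits.
\end{theorem}
\begin{proof}
The case $p=1$ is trivial. By Lemma~\ref{lem:reduce} it remains to treat $p=0$, where each new item carries the time of the update that produced it. We recall the algorithm of~\cite{GT02}.

For $\ell=0,\dots,\lceil\log_2n\rceil$, sample the universe pairwise independently at rate $2^{-\ell}$. Keep the $k=\lceil24/\eps^2\rceil$ most recently seen distinct sampled items with their latest arrival times. If fewer than $k$ of these lie in the window, we know the sampled count of the window exactly. Output $2^\ell$ times this count for the first such level.

Let $\ell^*$ be the least level with $2^{-\ell^*}F_0(f)\le k/2$. If $\ell^*=0$, the output is exact. Otherwise, by Chebyshev's inequality, some level $\ell\le\ell^*$ has relative error above $\eps$ with probability at most $\sum_{\ell\le\ell^*}2^\ell/(\eps^2F_0(f))\le8/(\eps^2k)\le1/3$. If none does, the level used is at most $\ell^*$ and is accurate. One repetition takes $O(k\log^2n)$ bits.
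\end{proof}

\subsection{Moment Estimation for \texorpdfstring{$p\in(1,2]$}{p in (1,2]}}
We maintain one smooth histogram~\cite{BO07} for each granularity. The histograms need not be nested.

\begin{lemma}[Checkpoints]\label{lem:check}
Let $p\in(1,2]$ and $J\ge0$. In $O(2^J\log^3n)$ bits we can maintain sets of times $C_0,\dots,C_J$, to which only the current time is ever added, such that the following holds with high probability at all times. We have $|C_j|=O(2^j\log n)$. For a window $(s,t]$, let $b_j$ be the first time of $C_j$ that is at least $s$, and put $f^{(j)}=x^{(t)}-x^{(b_j)}$ and $f^{(-1)}=0$. Then
\[
F(f-f^{(j)})\le2^{-j}F(f)\qquad\text{and}\qquad F(f^{(j)}-f^{(j-1)})\le2^{1-j}F(f),
\]
and we can compute a number $T$ with $F(f)\le T\le16F(f)$.
\end{lemma}
\begin{proof}
With each stored time, save the linear sketch of Theorem~\ref{thm:cited}(c), for a negligible $\delta$. With high probability its estimate $\tilde F$ is within a factor of $2$ on every interval. Start with $C_j=\{0\}$ and add each new time. Then, as long as consecutive times $a<b<c$ of $C_j$ satisfy $\tilde F(a,c)\le2^{-j-2}\tilde F(c,t)$, delete $b$.

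Afterward, any consecutive $a<b<c$ satisfy $F(a,t)\ge F(a,c)+F(c,t)\ge(1+2^{-j-4})F(c,t)$. This bounds $|C_j|$ and the space.

A gap $(a,c)$ created by a deletion satisfies $F(a,c)\le2^{-j}F(c,t)$, and this stays true as $t$ grows. Either $b_j=s$ or $s$ lies inside such a gap, so $F(f-f^{(j)})\le2^{-j}F(f^{(j)})$. This gives the first inequality. The second is trivial for $j=0$. For $j\ge1$ it holds because the interval between $b_j$ and $b_{j-1}$ lies in $(s,b_j]$ or in $(s,b_{j-1}]$. Finally $F(f^{(0)})\le F(f)\le4F(f^{(0)})$, so we can take $T=8\tilde F(b_0,t)$.
\end{proof}

A \emph{level-$j$ sketch} is a linear sketch whose value is saved at every time of $C_{j-1}\cup C_j$, where $C_{-1}=\emptyset$. It provides sketches of $f^{(j)}$ and $f^{(j-1)}$, at a cost of $O(2^j\log^2n)$ bits per counter. Its coins are independent of the checkpoints, which we regard as fixed and share among all repetitions.

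\begin{theorem}\label{thm:swmid}
In a sliding window, $F_p$ estimation for $p\in(1,2]$ takes $\tO(\eps^{-2}\log^3n)$ bits.
\end{theorem}
\begin{proof}
Let $J=\lceil\log_2\eps^{-2}\rceil$. Then $\|f-f^{(J)}\|_p\le\eps\|f\|_p$, so it suffices to estimate
\[
e^{-F(f^{(J)})/T}=1+\sum_{j=0}^J\Big(e^{-F(f^{(j)})/T}-e^{-F(f^{(j-1)})/T}\Big)
\]
to within $O(\eps)$. By \eqref{eq:cos}, term $j$ is the mean of $Z(f^{(j)},T)-Z(f^{(j-1)},T)$. We have $(\cos a-\cos b)^2\le|e^{\mathrm{i}a}-e^{\mathrm{i}b}|^2=2-2\cos(a-b)$. So by \eqref{eq:cos} again, this difference has second moment at most $2F(f^{(j)}-f^{(j-1)})/T\le2^{2-j}$. With the short seed of Lemma~\ref{lem:cos}, both statements hold up to a negligible error.

Average term $j$ over $(J+1)2^{J-j}$ independent level-$j$ sketches. The total variance is $O(2^{-J})=O(\eps^2)$, and Chebyshev's inequality applies. One repetition takes $\tO(\eps^{-2}\log^2n)$ bits.
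\end{proof}

\subsection{Moment Estimation for Integer \texorpdfstring{$p>2$}{p>2}}
Here we assemble a \textsc{CountSketch} of the window from the levels. We then apply recursive subsampling~\cite{BO13}, estimating powers by products of independent estimates as in~\cite{Gan15}.

\begin{theorem}\label{thm:swlarge}
In a sliding window, $F_p$ estimation for integer $p>2$ takes $\tO(\eps^{-2}n^{1-2/p})$ bits.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:check} to $F_2$, with $B=2^J=\Theta(\eps^{-2}n^{1-2/p}\log^6n)$. We obtain $T=\Theta(F_2(f))$ and $y=f^{(J)}$ with $\|f-y\|_p\le\|f\|_2/\sqrt B\le\eps\|f\|_p$. So it suffices to estimate $F_p(y)$ to within $O(\eps)F_p(f)$.

For $U\subseteq[n]$, a \emph{reading} of $y|_U$ is the sum over $j$ of independent \textsc{CountSketch} estimates of $(f^{(j)}-f^{(j-1)})|_U$. The $j$-th estimate comes from a level-$j$ row with $B/2^j$ buckets, so a reading costs $\tO(B)$ bits. By \eqref{eq:cs}, a reading $\hat y$ is unbiased and satisfies $\Var\langle c,\hat y\rangle\le v(U)\|c\|_2^2$, where
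\[
v(U)=\sum_{j=0}^J\frac{2^{j+1}}BF_2\big((f^{(j)}-f^{(j-1)})|_U\big),\qquad v([n])\le\frac{4(J+1)T}B .
\]

Let $U_0=[n]$. Form $U_{\ell+1}$ by keeping each element of $U_\ell$ with probability $1/2$, using new pairwise independent bits, and stop after $\lceil\log_2(100n)\rceil$ rounds. By Markov's inequality, for some $Q=O(\log^2n)$ the following holds with probability at least $0.97$: the last set is empty, and for all $\ell$,
\begin{equation}\label{eq:markov}
v(U_\ell)\le\theta_\ell^2:=\frac{QT}{2^\ell B},\qquad \sum_{i\in U_\ell}y_i^{2p-2}\le\frac{Q}{2^\ell}F_{2p-2}(y).
\end{equation}

Given \eqref{eq:markov} for $\ell$, the medians of $O(\log n)$ readings of $y|_{U_\ell}$ are within $2\theta_\ell$ in every coordinate with high probability. Coordinate $i$ \emph{stops} at the first $\ell$ for which $i\in U_\ell$ and its median is at least $3\theta_\ell$. Let $H_\ell$ be the set of coordinates that stop at $\ell$, and let $V_\ell$ be the set of those in $U_\ell$ that have not stopped at or before $\ell$. Then $y_i\ge\theta_\ell$ on $H_\ell$ and $y_i\le5\theta_\ell$ on $V_\ell$.

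Take $p$ further readings $\hat y^{\ell,1},\dots,\hat y^{\ell,p}$ of each $y|_{U_\ell}$, and output $\sum_\ell2^\ell\sum_{i\in H_\ell}\prod_r\hat y^{\ell,r}_i$. The set $V_\ell\cap U_{\ell+1}$ is the disjoint union of $H_{\ell+1}$ and $V_{\ell+1}$. So the output minus $F_p(y)$ telescopes to $\sum_\ell2^\ell(\xi_\ell+\zeta_\ell)$, where
\[
\xi_\ell=\sum_{i\in V_\ell}\big(2\cdot\mathbf 1[i\in U_{\ell+1}]-1\big)\,y_i^p,\qquad
\zeta_\ell=\sum_{i\in H_\ell}\Big(\prod_{r=1}^p\hat y_i^{\ell,r}-y_i^p\Big).
\]

Condition on the sets and medians up to $\ell$, and suppose that they satisfy the bounds above. Pairwise independence gives $\E\xi_\ell^2=\sum_{i\in V_\ell}y_i^{2p}$. Replacing the factors $y_i$ by readings one at a time writes $\zeta_\ell$ as a sum of $p$ martingale differences. The variance bound for readings then gives $\E\zeta_\ell^2\le p\,\theta_\ell^2\sum_{i\in H_\ell}(y_i^2+\theta_\ell^2)^{p-1}$. Both quantities are $O(\theta_\ell^2\sum_{i\in U_\ell}y_i^{2p-2})$. By \eqref{eq:markov},
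\[
\E\big(2^\ell(\xi_\ell+\zeta_\ell)\big)^2=O\Big(\frac{Q^2}BF_2(f)F_{2p-2}(f)\Big)=O\Big(\frac{Q^2n^{1-2/p}}BF_p(f)^2\Big)=O\Big(\frac{\eps^2F_p(f)^2}{\log^2n}\Big).
\]
Sum the resulting bounds on $\E|2^\ell(\xi_\ell+\zeta_\ell)|$ over the $O(\log n)$ values of $\ell$. Markov's inequality then bounds the error by $O(\eps)F_p(f)$ with overall probability at least $2/3$. We used $\polylog n$ readings, so the space is $\tO(B)$.
\end{proof}

\end{document}
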